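\documentclass[onecolumn,eqsecnum,12pt]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Necessary and sufficient conditions for Hawking radiation from the cosmological horizon in a FRW universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Several inequivalent temperatures have been proposed for the Hawking radiation of a FRW universe, and their conditions of validity have remained open. We settle this problem for the radiation received by a comoving observer at late times. We consider a Klein-Gordon field in any Hadamard state, in a FRW universe of any spatial curvature with an event horizon of proper radius $\ell$. We assume only that $U=\ell^2[m^2+(\xi-1/6)R]$ is bounded. We prove that a detector registers steady radiation if and only if $U$ is slowly varying in the mean, its limiting values exceed $-2$, and the detector clock runs at a slowly varying multiple of the rate $1/\ell$. Whenever the radiation is steady it is thermal, with temperature $1/2\pi\ell$ and an explicit spectrum independent of the state. The horizon need not move slowly. If $\epsilon=-\dot H/H^2$ tends to a constant below one, the temperature is $(1-\epsilon)H/2\pi$. This differs at first order in $\epsilon$ from the Damour-Ruffini result and from both temperatures of the apparent horizon.
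\end{abstract}

\maketitle

\section{Introduction}

A black hole radiates at a temperature fixed by the surface gravity of its event horizon~\cite{Hawking}. Particle detectors give such temperatures an operational meaning~\cite{Unruh}, and a geodesic detector in de Sitter spacetime finds $T=H/2\pi$~\cite{GH}. In these examples a Killing field selects both the horizon and the time in which frequencies are measured.

A general Friedmann-Robertson-Walker (FRW) universe has no such field, and its event horizon $r_H$ differs from its apparent horizon $r_A$. Tunneling calculations assign to the apparent horizon either $1/2\pi r_A$~\cite{CCH} or the Kodama-Hayward temperature~\cite{Hay}; see also~\cite{Leonhardt}. The value $1/2\pi r_H$ has been tried as an ansatz in horizon thermodynamics~\cite{WGA}. Hu~\cite{Hu} applied the Damour-Ruffini method~\cite{DR} to the cosmological horizon and obtained
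\begin{equation}
T_{DR}=\left|\frac{(H^2+k/a^2)r_H-H\dot r_H}{2\pi(Hr_H-\dot r_H)(2\dot r_H-1)}\right|. \label{TDR}
\end{equation}
He noted that some quasi-static condition must be needed, and left its explicit form open.

Field theory has given answers in special cases. In de Sitter spacetime the thermal response is known for general mass and coupling~\cite{Higuchi,GP}, and the Bunch-Davies state is a late-time attractor~\cite{Anderson,MM}. A massless field in an exact power-law universe can be mapped to a field in de Sitter spacetime~\cite{Lochan}. The vacuum of a conformal field is thermal in a light cone or diamond, for a detector with a suitably scaled gap~\cite{MR,OR}. For the conformal vacuum, Obadia~\cite{Obadia} listed the flat universes that are exactly thermal in proper time and asked about approximate thermality, and Conroy~\cite{Conroy} compared detector responses with the proposed temperatures. A sufficient adiabatic condition for a Planckian flux was given in~\cite{BLSV}. The commutator was used in~\cite{BKU} as an obstruction to exact thermality in FRW universes. To our knowledge, no necessary and sufficient condition for late-time radiation has been given, and the temperature has not been shown to be unique.

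In this paper we obtain both results. Following the approach of Fredenhagen and Haag~\cite{FH}, recently extended to Vaidya spacetimes~\cite{Alves}, we move a detector to late times in an arbitrary Hadamard state. We leave the clock of the detector free, so that no candidate temperature is built in. We then show that the mere requirement of a steady response fixes the clock, restricts the expansion, and forces a thermal spectrum at the temperature of the event horizon.

In Sec.~II we formulate the conditions and prove that they are sufficient and necessary. We also treat heavy fields and the massless minimally coupled field. Sec.~III compares the result with the earlier temperatures.

\section{The cosmological horizon and the conditions for its Hawking radiation}

\subsection{The horizon, the field and the detector}

We write the metric as
\begin{equation}
ds^2=a^2(\eta)\left[-d\eta^2+d\rho^2+S_k^2(\rho)\,d\Omega_2^2\right],\qquad dt=a\,d\eta ,
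\end{equation}
where $S_k=\sin\rho,\ \rho,\ \sinh\rho$ for $k=1,0,-1$. We assume that $a$ is smooth and that the universe ends at a finite conformal time, chosen as $\eta=0$. The observer at $\rho=0$ then has an event horizon at $\rho=|\eta|$. Its areal radius $r_H=aS_k(|\eta|)$ solves the null condition of~\cite{Hu}. Its proper radius is $\ell=a|\eta|$, and $r_H/\ell\to1$. We define
\begin{equation}
\tau=-\ln|\eta|,\qquad d\tau=\frac{dt}{\ell},\qquad b=H\ell=1+\dot\ell .
\end{equation}
A dot denotes $d/dt$, and a subscript $\tau$ denotes $d/d\tau$.

For $\chi=a\Phi$, the Klein-Gordon equation $(\square-m^2-\xi R)\Phi=0$ becomes
\begin{equation}
\partial_\eta^2\chi+(A+V)\chi=0,\qquad A=-\nabla^2+k\geq0,\qquad V=a^2\left[m^2+(\xi-\tfrac16)R\right]. \label{KG}
\end{equation}
The relevant dimensionless quantity is
\begin{equation}
U(\tau)=\eta^2V=m^2\ell^2+(6\xi-1)(b_\tau+b+b^2+k\eta^2). \label{U}
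\end{equation}
Until Sec.~II\,D we assume that $|U|\leq M$ at late times.

This assumption is mild. Suppose that $a\to\infty$, $H>0$, and $\epsilon=-\dot H/H^2$ stays in a compact subset of $(-\infty,1)$. Integrating $d(1/aH)/d\eta=-(1-\epsilon)$ shows that $b$ is bounded above and away from zero. Then $\ell^2R=6[b^2(2-\epsilon)+k\eta^2]$ is bounded, so $U$ is bounded whenever $m\ell$ is.

By a \emph{clock} we mean a smooth function $\sigma(\tau)$ with $N=d\sigma/d\tau>0$, such that $\ln N$ and its $\tau$-derivative are bounded. Examples are $\tau$ itself and, in the universes just described, the e-fold number $\ln a$. There proper time is also a clock if $\ell$ is bounded above and away from zero. For complex $f\in C_0^\infty(\mathbb R)$ we put
\begin{equation}
O_s(f)=\int dt\,f(\sigma-s)\,\Phi(t,\rho=0),\qquad P_s[f]=\langle O_s(f)^\dagger O_s(f)\rangle .
\end{equation}
If $f(\sigma)=f_0(\sigma)e^{i\omega\sigma}$, then $P_s[f]$ is the leading-order response of an Unruh-DeWitt detector with switching function $f_0$ and proper energy gap $E=\omega\dot\sigma=N\omega/\ell$. We call the radiation \emph{steady} if, for every $f$ and $c$,
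\begin{equation}
P_s[f]\ \text{is bounded}\quad\text{and}\quad P_{s+c}[f]-P_s[f]\to0\qquad(s\to\infty). \label{steady}
\end{equation}
Nothing about thermality is assumed in this definition.

Let $\bar U(\tau)=\int_\tau^{\tau+1}U$. Our conditions are the following, with limits taken as $\tau\to\infty$:
\begin{enumerate}
\item[(i)] $N(\tau+c)-N(\tau)\to0$ for every $c$;
\item[(ii)] $\int_\tau^{\tau+c}U-c\,\bar U(\tau)\to0$ for every $c$;
\item[(iii)] $\liminf\bar U>-2$.
\end{enumerate}
We say that $N$ is \emph{slowly varying} if (i) holds, and that $U$ is \emph{slowly varying in the mean} if (ii) holds.

To study late times, define $\tau_s$ by $\sigma(\tau_s)=s$ and set $\lambda=e^{-\tau_s}$, $\eta=\lambda z$. Then
\begin{equation}
O_s(f)=\int dz\,f(\sigma_s(z))\,\lambda\chi(\lambda z,0),\qquad \sigma_s(z)=\sigma(\tau_s-\ln|z|)-s,
\end{equation}
and the rescaled potential is $V_s(z)=\lambda^2V(\lambda z)$.

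By the Banach-Alaoglu and Arzel\`a-Ascoli theorems, every sequence $s\to\infty$ has a subsequence along which $V_s\to V_*$ weak-$*$ and $\sigma_s\to\sigma_*$ in $C^1$, on compact subsets of $z<0$. We call $(V_*,\sigma_*)$ a \emph{limit point}. The function $\alpha=d\sigma_*/dz$ is locally Lipschitz, and $N_*=|z|\alpha$ lies between two positive constants. In these terms:
\begin{itemize}
\item (i) says that $N_*$ is constant at every limit point;
\item (ii) says that $V_*=\mu/z^2$, with $\mu$ constant, at every limit point;
\item (iii) then says that all these $\mu$ exceed $-2$.
\end{itemize}

We will use the following fact several times. If uniformly bounded functions converge weak-$*$, so do their products in separate variables. Hence iterated integrals against an integrable kernel converge, and so do uniformly dominated series of such integrals.

\subsection{The spectrum at late times}

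In this subsection we assume (ii) and (iii), and at first allow any clock.

We use three standard properties of Hadamard two-point functions~\cite{FSW,Radzikowski}. The Hadamard form propagates from a neighbourhood of a Cauchy surface to the whole spacetime. It is preserved by conformal rescaling. Two such functions for the same equation differ by a smooth bisolution.

A reference state is obtained by the deformation argument of~\cite{FNW}. Choose $-\pi<\eta_a<\eta_b<0$ in the late-time region. Cut $V$ off smoothly, so that it vanishes for $\eta\leq\eta_a$ and is unchanged for $\eta\geq\eta_b$. Let $e_p$ solve
\begin{equation}
y''+(p^2+V)y=0 \label{mode}
\end{equation}
with $e_p=e^{-ip\eta}$ for $\eta\leq\eta_a$. These modes define the conformal vacuum in the past, and hence a Hadamard state. For $\eta,\eta'>\eta_b$, any Hadamard state of the original field therefore has, on the worldline,
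\begin{equation}
\langle\chi(\eta)\chi(\eta')\rangle=\frac1{4\pi^2}\int_0^\infty p\,dp\,e_p(\eta)\overline{e_p(\eta')}+Z(\eta,\eta'), \label{W}
\end{equation}
where $Z$ is the restriction of a smooth bisolution. For $k=1$ the integral is replaced by a sum over $p=1,2,\dots$.

\emph{A bound on the modes.} Put $n(\eta)=\max(p,1/|\eta|)$ and $\|y\|=|y|+|y'|/n$. We claim that there are constants $C$ and $0<\gamma<1$, independent of $p$, such that every solution of (\ref{mode}) obeys
\begin{equation}
\|y\|(\eta)\leq C\left[\frac{n(\eta)}{n(\eta')}\right]^\gamma\|y\|(\eta'),\qquad \eta_a\leq\eta'\leq\eta<0. \label{growth}
\end{equation}
While $p|\eta|\geq1$, the logarithmic derivative of $|y|^2+|y'|^2/p^2$ is at most $M/p\eta^2$. Its integral over this range is at most $M$.

For $p|\eta|\leq1$ we write (\ref{mode}) as
\begin{equation}
y_{\tau\tau}+y_\tau+(U+p^2\eta^2)y=0 .
\end{equation}
For $p=0$ and $U=\mu$ the exponents are $-\frac12\pm\sqrt{1/4-\mu}$. Their real parts are below $1$ exactly when $\mu>-2$. The limiting values of $\mu$ form a compact subset of $(-2,\infty)$, so we can choose $\gamma\in(0,1)$ above all these real parts. We can then choose $L$ such that each of these constant-coefficient propagators over a time $L$ has norm at most $\frac12e^{\gamma L}$.

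By (ii) and weak-$*$ continuity, the true propagator over $[\tau,\tau+L]$ has norm at most $e^{\gamma L}$ once $\tau$ is large and $p|\eta|$ is small. The remaining ranges of $\tau$ have bounded length and bounded coefficients, so they contribute a constant factor. This proves (\ref{growth}). In particular,
\begin{equation}
|e_p(\eta)|\leq C\max\left(1,|p\eta|^{-\gamma}\right). \label{ebound}
\end{equation}

\emph{Independence of the state.} By (\ref{growth}), solutions of (\ref{mode}) with bounded data at $\eta_b$ are $O(|\eta|^{-\gamma})$, uniformly in $p$. The solution operators of (\ref{KG}) are functions of $A$, so the same bound holds in the norm $\|(1+A)\chi\|_{L^2}$. This norm controls the value at the origin by Sobolev's inequality.

By causality, that value depends only on the data in a fixed ball, outside which we may cut the data off. Applying the bound in both arguments gives
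\begin{equation}
|Z(\eta,\eta')|\leq C|\eta\eta'|^{-\gamma}. \label{Zbound}
\end{equation}
Thus $Z$ contributes only $O(\lambda^{2-2\gamma})$ to $P_s[f]$.

\emph{The limit.} With $q=\lambda p$, $g_s=f\circ\sigma_s$ and $e_{q,s}(z)=e_{q/\lambda}(\lambda z)$, we now have
\begin{equation}
P_s[f]=\frac1{4\pi^2}\int_0^\infty q\,dq\left|\int dz\,\overline{g_s}\,e_{q,s}\right|^2+o(1). \label{Ps}
\end{equation}
The rescaled modes satisfy
\begin{equation}
e_{q,s}(z)=e^{-iqz}-\int_{-\infty}^zdz'\,\frac{\sin q(z-z')}{q}\,V_s(z')\,e_{q,s}(z'). \label{Volterra}
\end{equation}
The $j$-th term of the iteration series is bounded by $(M/q|z|)^j/j!$. Along a limit point, $e_{q,s}(z)$ therefore converges locally uniformly in $(q,z)$ to the solution for the potential $\mu/z^2$. This solution is $e_\mu(q|z|)$, where
\begin{equation}
e_\mu(x)=\sqrt{\frac{-2ix}{\pi}}\,K_\nu(-ix),\qquad \nu=\sqrt{\tfrac14-\mu}.
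\end{equation}

The functions $g_s$ have a common compact support and bounded second derivatives. For $q\leq1$, the integrand of (\ref{Ps}) is $O(q^{1-2\gamma})$ by (\ref{ebound}). For $q\geq1$ it is $O(q^{-3})$, because
\begin{equation}
\int dz\,\overline{g_s}\,e_{q,s}=-\frac1{q^2}\int dz\,\left(\overline{g_s}''+V_s\overline{g_s}\right)e_{q,s}. \label{parts}
\end{equation}
Dominated convergence now gives
\begin{equation}
P_s[f]\longrightarrow\frac1{4\pi^2}\int_0^\infty q\,dq\left|\int dz\,\overline{f(\sigma_*(z))}\,e_\mu(q|z|)\right|^2 . \label{limit}
\end{equation}
For $k=1$, (\ref{Ps}) is a Riemann sum of mesh $\lambda$ with the same majorant, and it has the same limit.

Now assume (i) as well, so that $\sigma_*=-N_*\ln|z|$. Then $q$ times the inner integral in (\ref{limit}) is a convolution in $\ln q$. Plancherel's theorem turns the limit into
\begin{equation}
\int\frac{d\omega}{2\pi}|\hat f(\omega)|^2\frac{F_\mu(N_*\omega)}{N_*},\qquad F_\mu(w)=\frac1{4\pi^2}\left|\int_0^\infty dx\,x^{iw}e_\mu(x)\right|^2, \label{Plancherel}
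\end{equation}
where $\hat f(\omega)=\int d\sigma\,fe^{-i\omega\sigma}$. The last integral in (\ref{Plancherel}) is defined with a factor $e^{-0x}$. We rotate its contour to the positive imaginary axis and use
\begin{equation}
\int_0^\infty du\,u^{\beta-1}K_\nu(u)=2^{\beta-2}\,\Gamma\Big(\frac{\beta+\nu}2\Big)\Gamma\Big(\frac{\beta-\nu}2\Big),\qquad \mathrm{Re}\,\beta>|\mathrm{Re}\,\nu| .
\end{equation}
The result is
\begin{equation}
F_\mu(w)=\frac{e^{-\pi w}}{4\pi^3}\left|\Gamma\Big(\frac34+\frac{\nu+iw}2\Big)\Gamma\Big(\frac34+\frac{iw-\nu}2\Big)\right|^2 . \label{F}
\end{equation}
This is the function known from de Sitter spacetime~\cite{Higuchi,GP}, and $F_0(w)=w/[2\pi(e^{2\pi w}-1)]$. For both real and imaginary $\nu$ the squared modulus is even in $w$, so
\begin{equation}
F_\mu(w)=e^{-2\pi w}F_\mu(-w). \label{KMS}
\end{equation}

The expression (\ref{Plancherel}) is unchanged by translations of $f$. It is continuous in $(N_*,\mu)$, which ranges over a compact set. Since every sequence has a limit point, the radiation is steady. Hence (i)--(iii) are sufficient.

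\subsection{Necessity of the conditions}

We now assume (\ref{steady}) for one Hadamard state and one clock, and derive (i)--(iii).

\emph{The commutator.} A spherically symmetric solution of (\ref{KG}), multiplied by $S_k(\rho)$, obeys $u_{\eta\eta}-u_{\rho\rho}+Vu=0$ for every $k$. The commutator on the worldline is therefore independent of $k$ for $\Delta=|\eta-\eta'|<\pi$, and we may compute it for $k=0$.

Iterating $G=G_0-G_0VG$ for the retarded Green function, with $G_0=\delta(\Delta-\rho)/4\pi\rho$, gives
\begin{align}
[\chi(\eta),\chi(\eta')]&=\frac{i}{2\pi}\delta'(\eta-\eta')-i\,\mathrm{sgn}(\eta-\eta')\,D_V(\eta,\eta'),\label{comm}\\
D_V(\eta,\eta')&=\sum_{j=1}^\infty\frac{(-1)^j\Delta^{2j-2}}{2\pi\,4^j\,j!\,(j-1)!}\,\big\langle V(\eta_1)\cdots V(\eta_j)\big\rangle_j . \label{tail}
\end{align}
Here $\langle\cdot\rangle_j$ is an average over ordered times between $\eta'$ and $\eta$, with a probability measure independent of $V$.

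To see this, note that $G_0$ is $\Delta$ times the uniform probability measure on the sphere of radius $\Delta$. The $j$-th term is thus a sum over broken light rays, with $j$ vertices, that leave the origin and return to it. The weight of the vertex times is the product of the $j+1$ flight times, multiplied by the probability density for such a random flight to end at the origin. For $j=1$ this weight is concentrated at $(\eta+\eta')/2$. For $j\geq2$ it is a nonnegative integrable function. Its total mass is read off from the case $V=m^2$, where $D_V=-mJ_1(m\Delta)/4\pi\Delta$.

It follows that $\lambda^2D_V(\lambda z,\lambda z')=D_{V_s}(z,z')$, and that this converges weak-$*$ to $D_{V_*}$ along a limit point. The $\delta'$ term contributes $-\frac{i}{2\pi}\int d\sigma\,f_1'f_2$ to $[O_s(f_1),O_s(f_2)]$ for every clock and every $s$.

By polarization, (\ref{steady}) extends to $\langle O_s(f_1)O_s(f_2)\rangle$, and hence to the commutator. Since $O_{s+c}(f)=O_s(f(\cdot-c))$, at each limit point there is a function $\kappa$ such that
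\begin{equation}
\frac{D_{V_*}(z,z')}{\alpha(z)\alpha(z')}=\kappa\big(\sigma_*(z)-\sigma_*(z')\big)\qquad\text{for almost all } z>z'. \label{stat}
\end{equation}

\emph{Condition (ii).} By (\ref{tail}),
\begin{equation}
D_{V_*}(z,z')=-\frac1{8\pi}V_*\Big(\frac{z+z'}2\Big)+O\big((z-z')^2\big).
\end{equation}
Let the clock separation in (\ref{stat}) tend to zero. As a function of the mean clock time, the left side converges in $L^1_{\rm loc}$ to $-V_*/8\pi\alpha^2$, while the right side is constant. Therefore $V_*=v\alpha^2$ for a constant $v$. In particular $V_*$ is continuous, and (\ref{stat}) holds everywhere. If $v=0$, then $V_*=\mu/z^2$ with $\mu=0$.

Suppose that $v\neq0$, and apply (\ref{stat}) at the points $z\pm\delta$. Their clock separation is $2h$, with $h=\alpha(z)\delta+o(\delta)$. The first two terms of (\ref{tail}) give, locally uniformly in $z$,
\begin{equation}
-8\pi\kappa(2h)=\frac{v\,\alpha(z)^2}{\alpha(z+\delta)\alpha(z-\delta)}-\frac{v^2h^2}2+o(h^2).
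\end{equation}
For $Y=\ln\alpha$ this reads
\begin{equation}
Y(z+\delta)+Y(z-\delta)-2Y(z)=B(h)+o(h^2), \label{second}
\end{equation}
where the function $B$ does not depend on $z$.

The continuous function $Y$ is touched from above by a parabola at some point, and from below at some point. Using (\ref{second}) at these two points shows that $B(h)=O(h^2)$. The second differences of $Y$ are then $O(\delta^2)$ locally uniformly, so $Y'$ is locally Lipschitz. At each point where $Y''$ exists, (\ref{second}) gives $B(h)/h^2\to Y''/\alpha^2$. Hence $Y''=\beta\alpha^2$ for a constant $\beta$, or equivalently
\begin{equation}
\frac{d^2\alpha}{d\sigma_*^2}=\beta\alpha .
\end{equation}

Now $\alpha=N_*/|z|$ is positive for all real $\sigma_*$ and tends to zero as $\sigma_*\to-\infty$. This forces $\beta>0$ and $\alpha\propto e^{\sqrt\beta\,\sigma_*}$. Then
\begin{equation}
|z|=\int_{\sigma_*}^\infty\frac{d\sigma}{\alpha}=\frac1{\sqrt\beta\,\alpha}.
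\end{equation}
So $N_*=\beta^{-1/2}$ is constant, and $V_*=\mu/z^2$ with $\mu=vN_*^2$. This proves (ii). It also shows that $N_*$ is constant whenever $\mu\neq0$.

\emph{Condition (iii).} Suppose that a limit point has $\mu\leq-2$. Every term of (\ref{tail}) is then positive and increases with $-V$. For $V=-2/z^2$, which describes the massless minimally coupled field in de Sitter spacetime, the tail is exactly $1/4\pi zz'$~\cite{BHP}. Therefore $D_{V_*}\geq1/4\pi zz'$.

Take $f\geq0$, $f\neq0$, and put $f_j=f(\cdot-j)$. By (\ref{steady}), along a further subsequence the limits
\begin{equation}
\mathcal G(j-l)=\lim\,\langle O_s(f_j)O_s(f_l)\rangle
\end{equation}
exist for all integers $j,l$ and depend only on $j-l$. They form a positive definite sequence. By Herglotz's theorem, $\mathcal G(j)=\int e^{ij\theta}d\mathfrak m(\theta)$ for a finite positive measure $\mathfrak m$. Consequently $J^{-1}\sum_{j=1}^J\mathrm{Im}\,\mathcal G(j)\to0$ as $J\to\infty$.

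On the other hand, for all large $j$ the supports of $f_j$ and $f$ are disjoint, and (\ref{comm}) gives
\begin{equation}
2\,\mathrm{Im}\,\mathcal G(j)\leq-\frac1{4\pi N_*^2}\left(\int f\,d\sigma\right)^2<0 .
\end{equation}
This contradiction proves (iii).

\emph{Condition (i).} Only limit points with $\mu=0$ remain. Since (ii) and (iii) are established, we may use (\ref{limit}). For $\mu=0$ its kernel is $-1/4\pi^2(z-z')^2$ away from the diagonal. By (\ref{steady}), the maps $\varphi_c=\sigma_*^{-1}(\sigma_*+c)$ therefore satisfy
\begin{equation}
\frac{\varphi_c'(z)\varphi_c'(z')}{[\varphi_c(z)-\varphi_c(z')]^2}=\frac1{(z-z')^2}.
\end{equation}
Integration in $z$ shows that $\varphi_c$ is a M\"obius map. It is also an increasing bijection of $(-\infty,0)$, so it is a dilation. The $\varphi_c$ form a continuous one-parameter group, so $\sigma_*$ is linear in $\ln|z|$ and $N_*$ is constant. This proves (i).

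We have thus established the main result.

\medskip\noindent\textbf{Theorem.} \emph{Let a FRW universe with $k=0,\pm1$ end at a finite conformal time, and let $U=\ell^2[m^2+(\xi-1/6)R]$ be bounded at late times. For any Hadamard state and any clock, the radiation is steady if and only if (i), (ii) and (iii) hold. In that case}
\begin{equation}
P_s[f]=\int\frac{d\omega}{2\pi}\,|\hat f(\omega)|^2\,\frac{F_\mu(N\omega)}{N}+o(1),\qquad N=N(\tau_s),\quad\mu=\bar U(\tau_s), \label{main}
\end{equation}
\emph{with $F_\mu$ given by (\ref{F}). Since $N\omega=E\ell$, the spectrum obeys detailed balance (\ref{KMS}) in the proper energy $E$ at the temperature}
\begin{equation}
T=\frac1{2\pi\ell}=\frac{1+o(1)}{2\pi r_H}. \label{T}
\end{equation}

\subsection{Heavy fields and the massless minimally coupled field}

Two natural cases need separate treatment. In both we assume that $b\geq0$ and that $b$ and $b_\tau$ are bounded.

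The first is a massive field with $\ell\to\infty$, for which $U$ is unbounded. We show that $P_s[f]\to0$. Write $V=m^2a^2+V_1$, where $|V_1|\leq M/\eta^2$, and put $\Omega^2=p^2+m^2a^2$. Since $\Omega$ is nondecreasing, $\mathcal E=|y|^2+|y'|^2/\Omega^2$ obeys
\begin{equation}
\frac{d\ln\mathcal E}{d\tau}\leq\frac{M}{\max(p|\eta|,m\ell)} .
\end{equation}
Hence (\ref{ebound}) and (\ref{Zbound}) hold for every $\gamma>0$, and (\ref{Ps}) remains valid. In the rescaled variables, (\ref{parts}) is replaced by
\begin{equation}
\int dz\,\overline{g_s}\,e_{q,s}=-\int dz\left[\Big(\frac{\overline{g_s}}{\Omega^2}\Big)''+\frac{V_1\overline{g_s}}{\Omega^2}\right]e_{q,s}=O\left(\frac{\max(1,q^{-\gamma})}{q^2+m^2\ell^2}\right).
\end{equation}
Here $\ell$ is evaluated at $\tau_s$, and the bounds on $b$ and $b_\tau$ control the derivatives of $\Omega$. The integral in (\ref{Ps}) is then $O((m\ell)^{-2})$, which proves the claim.

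The second case is $m=\xi=0$, which we consider for $k=0$ and slowly varying $b$. Here $\mu=-b(1+b)$, so (iii) fails if $\limsup b\geq1$. This reflects the familiar infrared growth of this field~\cite{FP}. The radiation can still be seen if $\limsup b<3$, by a detector coupled to $\ell\dot\Phi$ with clock $\sigma=\tau$.

Indeed $dt\,\ell\dot\Phi=d\eta\,|\eta|\vartheta$, where $\vartheta=\chi'-(a'/a)\chi$. Direct differentiation shows that $\vartheta$ obeys (\ref{KG}) with a potential $\hat V$ given by
\begin{equation}
\eta^2\hat V=b_\tau+b-b^2 .
\end{equation}
This is slowly varying in the mean, with limiting values $b-b^2>-6$. The proof of (\ref{growth}) therefore applies with some $\gamma<2$, and the state-dependent part of the response is $O(\lambda^{4-2\gamma})$.

For the reference state we make $a$ constant in the past. The modes of $\vartheta$ are then $-ip$ times the modes $e_p$ of $\hat V$. Thus (\ref{Ps}) holds with $q^3dq$ in place of $q\,dq$ and $|z|g_s$ in place of $g_s$. For small $q$ the integrand is $O(q^{3-2\gamma})$. For large $q$, (\ref{Volterra}) gives $e_{q,s}=e^{-iqz}+O(1/q)$. Inserting this in (\ref{parts}) and using Plancherel's theorem, we find that the range $q>Q$ contributes $O(1/Q)$, uniformly in $s$.

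We may therefore pass to the limit as before, with $x^{1+iw}$ in place of $x^{iw}$ in (\ref{Plancherel}) and $\nu=|b-\frac12|$. This gives (\ref{main}) with $N=1$ and the spectrum
\begin{equation}
\hat F(w)=\frac{e^{-\pi w}}{\pi^3}\left|\Gamma\Big(1+\frac{b+iw}2\Big)\Gamma\Big(\frac{3-b+iw}2\Big)\right|^2,\qquad b=b(\tau_s).
\end{equation}
It obeys (\ref{KMS}), so the temperature is again (\ref{T}). For constant $\epsilon$, the condition $b<3$ means $\epsilon<2/3$.

\section{Conclusion and discussion}

We have determined when a comoving observer in a FRW universe receives steady Hawking radiation at late times. Such radiation is always thermal, and its temperature is always that of the event horizon. The mass and coupling enter the spectrum only through a factor that is even in the frequency. The state and the spatial curvature drop out.

For a massless field with $\xi\neq1/6$ in an expanding universe, condition (ii) has a simple meaning: $\dot\ell$ must be slowly varying. To see this, note that (\ref{U}) and $b\geq0$ bound both $b$ and $b_\tau$. If a limit of translates of $b$ is constant, so is the corresponding limit of $U$. Conversely, if the limit of $U$ is constant, the limit of $b$ is a bounded nonnegative solution of $b_\tau+b+b^2=\mathrm{const}$ on the whole line. This equation has at most one nonnegative equilibrium, so that solution is constant.

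Thus the horizon velocity must change slowly, but it need not be small. For example, $b=b_0+\sin(\tau^2)/\tau$ with $b_0>0$ satisfies (ii), although $\epsilon$ keeps oscillating with an amplitude of order one. In contrast, $b=b_0+\delta\cos\tau$ gives no steady radiation for any clock or Hadamard state, however small $\delta\neq0$ is.

We can now compare the proposed temperatures. In a flat universe, (\ref{TDR}) and (\ref{T}) read
\begin{equation}
T_{DR}=\frac{H}{2\pi|1-2\dot r_H|},\qquad T=\frac{H}{2\pi(1+\dot r_H)} .
\end{equation}
They agree at $\dot r_H=0$, but their first corrections have opposite signs. If $\epsilon$ tends to a constant below one, then $b\to1/(1-\epsilon)$ and
\begin{equation}
\frac{2\pi T}{H}\to1-\epsilon .
\end{equation}
The corresponding values are $1$ in~\cite{CCH}, $|1-\epsilon/2|$ for the Kodama-Hayward temperature, and $(1-\epsilon)/|1-3\epsilon|$ for (\ref{TDR}). Those quantities are defined near a horizon. The theorem shows that they are not in general the temperature of the radiation reaching the comoving observer, whichever clock is used.

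When $\dot\ell$ does not tend to zero, the temperature changes appreciably within one thermal time, and this is why the gap must follow $1/\ell$. When $\dot\ell\to0$, the gap may be held fixed during each measurement. The rescaled clock $(t-t_s)/\ell(t_s)$, with $t_s$ the proper time at $\tau_s$, then tends to $-\ln|z|$, and Sec.~II\,B applies unchanged.

The derivation also identifies the two notions of vacuum asked about in~\cite{Hu}. The modes entering from the horizon have positive frequency in $\eta$, while the detector measures frequency in $\tau=-\ln|\eta|$. The contour rotation that produces $e^{-\pi w}$ in (\ref{F}) is the counterpart of the Damour-Ruffini continuation. Parker particles~\cite{Parker} created before any fixed time affect only $Z$ and drop out. The continuing mode mixing caused by $V$ changes only the even factor in the spectrum.

Our results concern a free test field, the leading-order detector response, and clocks whose rate is comparable to $1/\ell$. It would be interesting to find the corresponding conditions for interacting fields and in the presence of backreaction.

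\end{document}
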